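\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dH}{d_{\mathrm H}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Klein-Gordon spectra and the mass threshold]{Computing Klein-Gordon Spectra: Two-Sided Error Bounds and the Mass Threshold}
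\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the computation of Klein-Gordon spectra from point values of a bounded, uniformly continuous potential $V$ in the Solvability Complexity Index Hierarchy, in every dimension. If $V$ decays at any known rate and has a known modulus of continuity, the spectrum can be computed with two-sided error bounds. For the potentials treated by R\"osler and Tretter, who obtained a one-sided bound, the cost is polynomial. Decay is not needed for convergence: a single algorithm converges whenever $\limsup_{|x|\to\infty}|V(x)|$ does not exceed the mass $m$. This threshold is sharp. Beyond it exactly two limits are required, even for smooth potentials with arbitrarily small gradient.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

A numerical approximation of a spectrum can go wrong in two ways: it may miss spectral points, or it may produce points far from the spectrum. The second failure is particularly hard to detect without self-adjointness, because a small residual then need not indicate a nearby spectral point. The Klein-Gordon equation is a basic example, since real potentials can create non-real eigenvalues \cite{SSW}.

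The Solvability Complexity Index (SCI) Hierarchy \cite{H,BCHNS} sorts such problems by the number of limits they need and by the errors that can be certified. One limit suffices for large classes of operators whose resolvent is bounded by a known function of the distance to the spectrum \cite{BCHNS,CH}, and for Schr\"odinger operators with compactly supported complex potentials \cite{R}. For sharp results on spectral types see \cite{CC}.

The Klein-Gordon equation was first studied in this framework by R\"osler and Tretter \cite{RT}. For $W^{1,p}$ potentials with linear decay they compute the spectrum in one limit and certify that no spectral point is missed. Their theorem does not bound the distance from a computed point to the spectrum. Colbrook and Drysdale \cite{CD} treat general gap-continuous pencils $T$, with Klein-Gordon among their examples. Given the matrix elements of $T$, $T^*T$ and $TT^*$, they compute spectra in two limits and show that this is optimal for their class. That lower bound concerns abstract pencils and does not decide the Klein-Gordon case. In this article we supply the missing error bound, and we determine exactly how far the decay assumption can be relaxed.

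\subsection{The Klein-Gordon equation}
Fix $d\in\N$ and $m>0$. For a bounded real potential $V$, the Klein-Gordon pencil in $L^2(\R^d)$ is
\[
T_V(\lambda):=H_0-(V-\lambda)^2,\qquad H_0:=-\Delta+m^2,\qquad \lambda\in\C,
\]
with domain $H^2(\R^d)$. Its spectrum $\sigma(T_V)$ is the set of $\lambda$ for which $T_V(\lambda)$ is not bijective. In particular $\sigma(T_0)=(-\infty,-m]\cup[m,\infty)$. We write $\dH$ for the Hausdorff distance and $|x|_\infty:=\max_i|x_i|$.

\begin{hyp}\label{hyp}
The potential $V:\R^d\to\R$ is bounded and uniformly continuous.
\end{hyp}

For $v\ge0$ let $\Omega^v$ be the set of such $V$ with $\limsup_{|x|\to\infty}|V(x)|\le v$. A-priori information is described by two functions. The first, $\nu:[0,\infty)\to[0,\infty)$, is non-increasing with limit $\nu_\infty$. The second, $\omega:(0,1]\to(0,\infty)$, is non-decreasing with $\omega(0+)=0$ and $\inf_t\omega(t)/t>0$. We let $\Omega(\nu,\omega)$ be the set of $V$ with
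\[
|V(x)|\le\nu(|x|_\infty),\qquad |V(x)-V(y)|\le\omega(|x-y|_\infty)\quad(0<|x-y|_\infty\le1).
\]
If the infimum above were zero, only constants would qualify. Algorithms for this class may call the numbers $\nu(k)$ and $\omega(1/k)$, $k\in\N$.

The classes of \cite{RT} are, for $p>d$,
\[
\Omega_{p,M}:=\{V:\|V\|_{W^{1,p}}\le M,\ |V(x)|\le M(1+|x|^2)^{-1/2}\},\qquad\Omega_p:=\bigcup_{M>0}\Omega_{p,M}.
\]
By Morrey's inequality, $\Omega_{p,M}\subset\Omega(\nu,\omega)$ with $\nu(r)=M/\max\{1,r\}$ and $\omega(t)=C_{d,p}Mt^{1-d/p}$. Hence $\Omega_p\subset\Omega^0$.

\begin{theorem}\label{th:upper}
\begin{enumerate}[\rm(i)]
\item There are arithmetic algorithms $\Gamma_n$, depending only on $d$ and $m$, such that $\dH(\Gamma_n(V),\sigma(T_V))\to0$ for every $V\in\Omega^m$.
\item If $\nu_\infty\le m$, there are arithmetic algorithms which converge in this sense on $\Omega(\nu,\omega)$ and satisfy
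\[
\sup_{z\in\Gamma_n(V)}\dist(z,\sigma(T_V))\le\frac1n\qquad\text{for all }n\in\N.
\]
\item If $\nu_\infty=0$, there are arithmetic algorithms on $\Omega(\nu,\omega)$ with
\[
\dH(\Gamma_n(V),\sigma(T_V))\le\frac1n\qquad\text{for all }n\in\N.
\]
On $\Omega_{p,M}$ they use at most $Cn^C$ point values and arithmetic operations, where $C=C(d,m,p,M)$.
\end{enumerate}
\end{theorem}

The next theorem shows that $m$ cannot be replaced by a larger number.

\begin{theorem}\label{th:lower}
Let $v>m$ and $c>0$. No sequence of general algorithms $\Gamma_n$ satisfies $\dH(\Gamma_n(V),\sigma(T_V))\to0$ for all real $V\in C^\infty(\R^d)$ with $|V|\le v$ and $|\nabla V|\le c$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Theorem \ref{th:upper} (i) and (iii) contain the two assertions of \cite[Thm.~1.2]{RT}, where the error bound is $\sup_{z\in\sigma(T_V)}\dist(z,\Gamma_n(V))\le1/n$.
\item Two limits suffice for all $V$ satisfying Hypothesis \ref{hyp}, see Proposition \ref{prop:two}.
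\item The exponent $C$ that we obtain grows with $M$, and we do not claim that it is optimal.
\end{enumerate}
\end{remark}

\subsection{The SCI Hierarchy}
We use the definitions of \cite{BCHNS,RT}. The quantity to be computed is $\sigma(T_V)$, and the available data are the values $V(x)$, $x\in\Q^d$. A \emph{general algorithm} $\Gamma$ reads finitely many of these values and returns a closed subset of $\C$. If $\widetilde V$ agrees with $V$ at the points read for $V$, then the same points are read for $\widetilde V$ and $\Gamma(\widetilde V)=\Gamma(V)$. An \emph{arithmetic algorithm} is one carried out by a Blum-Shub-Smale machine. Ours return finitely many points together with two real half-lines. The superscripts $G$ and $A$ indicate the type of algorithm.

Write $E_\delta$ for the closed $\delta$-neighbourhood of $E\subset\C$. A class of potentials belongs to
\begin{itemize}
\item $\Delta_2$ if there are algorithms with $\Gamma_n(V)\to\sigma(T_V)$ in $\dH$ on the class;
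\item $\Sigma_1$ if, in addition, $\Gamma_n(V)\subset\sigma(T_V)_{1/n}$;
\item $\Pi_1$ if, in addition, $\sigma(T_V)\subset\Gamma_n(V)_{1/n}$;
\item $\Delta_1$ if both inclusions hold;
\item $\Pi_2$ if there are algorithms $\Gamma_{n,k}$ whose limits $\Gamma_n:=\lim_k\Gamma_{n,k}$ exist and have the properties required for $\Pi_1$.
\end{itemize}

\section{Preliminaries}

\subsection{Spectral theory of the Klein-Gordon equation}
Norms without subscript are $L^2$ norms or operator norms, and inner products are linear in the first argument. Throughout, $M$ is an integer with $M\ge\max\{1,m,\|V\|_\infty\}$. We have
\[
T_V(\lambda)=A+2\lambda V-\lambda^2,\qquad A:=H_0-V^2\ge-M^2 .
\]
Define
\[
\gamma_V(\lambda):=\inf\{\|T_V(\lambda)u\|:u\in H^2(\R^d),\ \|u\|=1\}.
\]
The adjoint $T_V(\lambda)^*=T_V(\bar\lambda)$ is obtained from $T_V(\lambda)$ by complex conjugation. Therefore $\sigma(T_V)=\{\gamma_V=0\}$, and $\gamma_V(\lambda)=\|T_V(\lambda)^{-1}\|^{-1}$ elsewhere. If also $|\widetilde V|\le M$, then
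\begin{equation}\label{eq:lip}
|\gamma_V(\lambda)-\gamma_{\widetilde V}(z)|\le(2M+|\lambda|+|z|)\bigl(\|V-\widetilde V\|_\infty+|\lambda-z|\bigr).
\end{equation}
For a unit vector $u$ and $\lambda\neq0$, the imaginary part of $\lambda^{-1}\langle T_V(\lambda)u,u\rangle$ equals $-(1+|\lambda|^{-2}\langle Au,u\rangle)\im\lambda$. Hence
\begin{equation}\label{eq:large}
\gamma_V(\lambda)\ge\tfrac34|\lambda|\,|\im\lambda|\qquad\text{for }|\lambda|\ge2M.
\end{equation}
In particular, the non-real spectrum lies in $\{|\lambda|<2M\}$.

Theorem \ref{th:upper} rests on the following estimate, which is proved in Section \ref{sec:res}. It turns a small residual into a certificate for a nearby spectral point.

\begin{theorem}[Uniform resolvent bound]\label{th:res}
Let $0<\delta\le1$, $\eps:=\delta^2/(64M)$ and $R\in\N$. Suppose that $V(x)^2\le m^2+\eps^2$ for $|x|_\infty>R$, and put $\kappa:=(2RM)^d$. Then
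\[
\dist(z,\sigma(T_V))\ge\delta\quad\Longrightarrow\quad\gamma_V(z)\ge\Bigl(\frac{\delta}{160M(\kappa+1)}\Bigr)^{4\kappa+5}.
\]
\end{theorem}

\subsection{Classification of the Klein-Gordon spectral problem}

\begin{cor}\label{cor:class}
With a-priori information,
\[
\Omega(\nu,\omega)\in
\begin{cases}
\Delta_1^A&\text{if }\nu_\infty=0,\\
\Sigma_1^A\setminus\Pi_1^G&\text{if }0<\nu_\infty\le m,\\
\Pi_2^A\setminus\Delta_2^G&\text{if }\nu_\infty>m.
\end{cases}
\]
Without it,
\[
\Omega^v\in
\begin{cases}
\Delta_2^A\setminus(\Sigma_1^G\cup\Pi_1^G)&\text{if }0\le v\le m,\\
\Pi_2^A\setminus\Delta_2^G&\text{if }v>m.
\end{cases}
\]
Moreover, $\Omega_{p,M}\in\Delta_1^A$ and $\Omega_p\in\Delta_2^A\setminus(\Sigma_1^G\cup\Pi_1^G)$.
\end{cor}

\begin{proof}
The memberships follow from Theorem \ref{th:upper} and Proposition \ref{prop:two}. The exclusions from $\Delta_2^G$ follow from Theorem \ref{th:lower}, applied for $\Omega(\nu,\omega)$ with $v=\nu_\infty$ and $c=d^{-1/2}\inf_t\omega(t)/t$.

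For the other exclusions let $0<a\le m/2$. Take $U\in C_c^\infty$ with $0\le U\le a$ and $U=a$ on a large ball; its gradient can be as small as we like. Then $T_U(0)>0$, whereas $T_U(-m+a/2)$ has negative spectrum. By continuity of the bottom of the spectrum there is $\lambda_*\in\sigma(T_U)\cap(-m+a/2,0)$. Note that $\dist(\lambda_*,\sigma(T_0))\ge a/2$.

Suppose that $\Gamma_n$ are $\Pi_1$ algorithms. For large $n$ we have $\lambda_*\notin\Gamma_n(0)_{1/n}$. A distant translate of $U$ vanishes at all points read for $V=0$ and so has the same output. But $\lambda_*$ lies in its spectrum, a contradiction. This applies to $\Omega_p$ and $\Omega^v$, and to $\Omega(\nu,\omega)$ if we choose $a\le\nu_\infty$.

Suppose that $\Gamma_n$ are $\Sigma_1$ algorithms for $\Omega_p$ or $\Omega^v$. Choose $n>8/a$ with $\dist(\lambda_*,\Gamma_n(U))<a/8$. Let $\widetilde U=\chi U$, where $\chi$ is smooth, $0\le\chi\le1$, and $\chi=1$ at the points read for $U$. If the support of $\chi$ has small measure, the Sobolev and H\"older inequalities give
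\[
\|(\widetilde U^2-2\lambda\widetilde U)(H_0-\lambda^2)^{-1}\|<1\qquad\text{for }|\lambda-\lambda_*|\le a/4.
\]
This disc then misses $\sigma(T_{\widetilde U})$, although $\Gamma_n(\widetilde U)=\Gamma_n(U)$. This is again a contradiction.
\end{proof}

\section{Resolvent bounds}\label{sec:res}

If $A$ has $\kappa$ negative eigenvalues, then $T_V$ has at most $\kappa$ eigenvalues in the open upper half-plane. This is a classical consequence of Pontryagin space theory, which also gives resolvent bounds for an individual operator, see \cite{L,LNT,GGH}. We need constants that are uniform in $V$, and we must allow $A$ to have infinite-dimensional, slightly negative spectrum. We therefore prove a version of the counting argument for approximate eigenvectors and combine it with subharmonicity.

\begin{lemma}\label{lem:mean}
Suppose that the disc $\{|\lambda-z|\le r\}$ misses $\sigma(T_V)$ and that $\gamma_V(\lambda)\ge\theta|\im\lambda|$ on its boundary, where $\theta>0$. Then $\gamma_V(z)\ge\theta r/2$.
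\end{lemma}

\begin{proof}
The function $-\log\gamma_V=\log\|T_V(\cdot)^{-1}\|$ is subharmonic near the disc. With $y=\im z$ and $\zeta=\e^{\I t}$ we have $|y+r\sin t|=\frac r2|\zeta^2+2\I(y/r)\zeta-1|$. Jensen's formula therefore gives
\[
\log\gamma_V(z)\ge\log\theta+\frac1{2\pi}\int_0^{2\pi}\log|y+r\sin t|\,dt\ge\log\frac{\theta r}2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Under the assumptions of Theorem {\rm\ref{th:res}}, let $0<\rho\le1$, $N:=2\kappa+1$ and
\[
\theta:=\frac{\eps^2}{10M^3N^2}\Bigl(\frac{\rho}{5M}\Bigr)^{4\kappa}.
\]
Let $\lambda_1,\dots,\lambda_N$ all lie in the open upper half-plane or all in the open lower half-plane. Assume that $\delta/4\le|\lambda_j|\le2M$ and $|\lambda_i-\lambda_j|\ge\rho$ for $i\ne j$. Then $\gamma_V(\lambda_j)\ge\theta|\im\lambda_j|$ for some $j$.
\end{lemma}

\begin{proof}
Divide $[-R,R]^d$ into $\kappa$ cubes of side $1/M$. Let $\mathcal U$ be the space of $u\in H^2$ with mean zero on each cube. Poincar\'e's inequality on these cubes has constant $\pi^2M^2\ge M^2$, so
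\begin{equation}\label{eq:poinc}
\langle Au,u\rangle\ge-\eps^2\|u\|^2\qquad\text{for }u\in\mathcal U.
\end{equation}

Suppose that the claim fails. Then there are unit vectors $u_j$ such that $f_j:=T_V(\lambda_j)u_j$ satisfies $\|f_j\|\le\theta|\im\lambda_j|$. The terms containing $V$ cancel in the identity
\[
\lambda_i\langle u_i,f_j\rangle-\bar\lambda_j\langle f_i,u_j\rangle=(\lambda_i-\bar\lambda_j)\bigl[\langle Au_i,u_j\rangle+\lambda_i\bar\lambda_j\langle u_i,u_j\rangle\bigr].
\]
Since $|\lambda_i-\bar\lambda_j|\ge|\im\lambda_i|+|\im\lambda_j|$, the bracket has modulus at most $2M\theta$. For $c\in\C^N$ put $u_c:=\sum_jc_ju_j$, and let $D:=\diag(\lambda_j)$ and $t:=2MN\theta$. Multiplying the bracket by $c_i\bar c_j$ and summing, we obtain
\[
\|u_{Dc}\|^2\le-\langle Au_c,u_c\rangle+t|c|^2.
\]
Equip $\C^N$ with the Hilbert norm $\|c\|_*^2:=\|u_c\|^2+t|c|^2$. As $|Dc|\le2M|c|$,
\begin{equation}\label{eq:Dc}
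\|Dc\|_*^2\le-\langle Au_c,u_c\rangle+5M^2t|c|^2\le5M^2\|c\|_*^2.
\end{equation}

The $j$-th coordinate projection equals $\prod_{i\ne j}(D-\lambda_i)/(\lambda_j-\lambda_i)$. By \eqref{eq:Dc} its $*$-norm is at most $(5M/\rho)^{2\kappa}$. Since $\|u_j\|=1$, it follows that $|c_j|\le(5M/\rho)^{2\kappa}\|c\|_*$. By the choice of $\theta$,
\[
5M^2t|c|^2\le10M^3N^2\theta\,(5M/\rho)^{4\kappa}\|c\|_*^2=\eps^2\|c\|_*^2.
\]
Together with \eqref{eq:poinc} and \eqref{eq:Dc}, this gives $\|Dc\|_*^2\le2\eps^2\|c\|_*^2$ on the subspace $\{c:u_c\in\mathcal U\}$, whose codimension is at most $\kappa$.

Thus, in the norm $\|\cdot\|_*$, at least $\kappa+1$ singular values of $D$ are at most $\sqrt2\,\eps$, and all are at most $\sqrt5\,M$. We arrive at the contradiction
\[
(\delta/4)^{2\kappa+1}\le|\det D|\le(\sqrt{10}\,M\eps)^{\kappa}\sqrt2\,\eps<(\delta/4)^{2\kappa+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:res}}]
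Let $\rho:=\delta/(32(\kappa+1))$ and let $\theta\le1$ be as in Lemma \ref{lem:count}. Choose $4\kappa+1$ circles centred at $z$ whose radii have spacing $\rho$. Take the radii in $[\delta/8,\delta/4]$ if $|z|\ge\delta/2$, and in $[3\delta/4,7\delta/8]$ otherwise. All these circles lie in $\{|\lambda|\ge\delta/4\}$, and the closed discs which they bound miss $\sigma(T_V)$.

Call $\lambda$ bad if $\gamma_V(\lambda)<\theta|\im\lambda|$. Bad points are non-real, and they satisfy $|\lambda|<2M$ by \eqref{eq:large}. If every circle contained a bad point, then $2\kappa+1$ of these points would lie in the same half-plane, contrary to Lemma \ref{lem:count}. So Lemma \ref{lem:mean} applies to one of the circles and yields
\[
\gamma_V(z)\ge\frac{\theta\delta}{16}=\frac{\delta^5}{4096\cdot160\,M^5(2\kappa+1)^2}\Bigl(\frac{\delta}{160M(\kappa+1)}\Bigr)^{4\kappa}.
\]
This implies the claim.
\end{proof}

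Without decay the spectrum need not contain half-lines. The next lemma shows that half-lines still approximate it at high energies. We write
\[
\omega_V(t):=\sup_{|x-y|_\infty\le t}|V(x)-V(y)|,\qquad\R_L:=\{\lambda\in\R:|\lambda|\ge L\}.
\]

\begin{lemma}\label{lem:high}
Let $0<\delta\le1$ and $q\in\N$ with $\omega_V(1/q)\le\delta/100$. If $L\ge100(dq^2+M^2)/\delta$, then $\R_L\subset\sigma(T_V)_\delta$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\in\R_L$ has distance at least $\delta$ from $\sigma(T_V)$. On the circle of radius $\delta/2$ about $\lambda$ we have $|z|\ge\frac34|\lambda|\ge2M$. So \eqref{eq:large} and Lemma \ref{lem:mean} give $\gamma_V(\lambda)\ge|\lambda|\delta/8$.

Let $g$ be the piecewise linear interpolant of $x_1\mapsto V(x_1,0,\dots,0)$ on $q^{-1}\Z$, and let $\Phi(x_1)$ be a primitive of $\lambda-g$. Put $f(t):=(1-t^2)_+^2$, which satisfies $\|f''\|\le6\|f\|$, and $\chi(x):=f(x_1/l)\prod_{i\ge2}f(qx_i)$. Then $|\Phi''|\le q$, and $|V-g|\le\delta/100$ on the support of $\chi$. Moreover,
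\[
\e^{-\I\Phi}T_V(\lambda)(\e^{\I\Phi}\chi)=-\Delta\chi-2\I\Phi'\partial_1\chi-\I\Phi''\chi+m^2\chi+\bigl((\lambda-g)^2-(\lambda-V)^2\bigr)\chi.
\]
Letting $l\to\infty$, we find $\gamma_V(\lambda)\le7dq^2+m^2+|\lambda|\delta/25$. The two bounds are incompatible for $|\lambda|\ge L$.
\end{proof}

\section{Definition of the algorithm}

\subsection{Preparations}
As in \cite{BCHNS,CH,CD}, we minimise residuals over finite-dimensional spaces. For $k\in\N$ let $\mathcal H_k\subset H^2(\R^d)$ be spanned by those tensor products of quadratic B-splines with knots in $k^{-2}\Z$ which are supported in $[-6k,6k]^d$. We use the standard estimate for local spline quasi-interpolation \cite[Ch.~12]{S}: if $u\in H^3(\R^d)$ is supported in $[-3k,3k]^d$, there is $s\in\mathcal H_k$ with
\begin{equation}\label{eq:spline}
\|u-s\|_{H^2}\le C_dk^{-2}\|u\|_{H^3}.
\end{equation}
Put $V_k(x):=V(\lfloor kx\rfloor/k)$, with integer parts taken componentwise, and
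\[
\gamma_k(z):=\min\{\|T_{V_k}(z)u\|:u\in\mathcal H_k,\ \|u\|=1\}.
\]
This function obeys the Lipschitz bound \eqref{eq:lip} in $z$.

Let $(b_i)$ be the B-spline basis. For $t\geq 0$, we have $\gamma_k(z)>t$ if and only if the matrix with entries $\langle T_{V_k}(z)b_i,T_{V_k}(z)b_j\rangle-t^2\langle b_i,b_j\rangle$ is positive definite. These entries are polynomials with rational coefficients in $m,t,z,\bar z$ and $(12k^2)^d$ point values of $V$. So Gaussian elimination decides the inequality with a number of arithmetic operations polynomial in $k$.

\begin{lemma}\label{lem:approx}
Let $V$ satisfy Hypothesis {\rm\ref{hyp}}.
\begin{enumerate}[\rm(i)]
\item For all $z\in\C$ we have $\gamma_V(z)\le\gamma_k(z)+2(M+|z|)\omega_V(1/k)$, and $\gamma_k(z)\to\gamma_V(z)$ as $k\to\infty$.
\item There is an integer $C_0=C_0(d,m,M)$ with the following property. If $V\in\Omega(\nu,\omega)$, $z\in\sigma(T_V)$ and
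\[
C_0\bigl(\nu(k)+1/k\bigr)\le\delta\le\min\{1,\dist(z,\sigma(T_0))\},
\]
then $\gamma_k(z)\le C_0(\omega(1/k)+1/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality follows from \eqref{eq:lip}. The convergence follows from it, \eqref{eq:spline}, and the density of $C_c^\infty$ in $H^2$.

(ii) Let $C$ denote constants depending only on $d,m,M$. As $z\in\sigma(T_V)\setminus\sigma(T_0)$, \eqref{eq:large} gives $|z|\le2M$. Take a unit vector $u$ with $\|T_V(z)u\|\le1/k$; then $\|u\|_{H^2}\le C$. Let $\chi$ be a smooth cut-off, equal to $1$ on $[-k,k]^d$ and supported in $[-2k,2k]^d$, with first and second derivatives bounded by $C/k$. Then
\[
\|T_V(z)\chi u\|+\|T_V(z)(1-\chi)u\|\le C/k.
\]
For $t\ge m$, both $|t-z|$ and $|t+z|$ are at least $\delta$, and one of them is at least $t$. Hence $\gamma_0(z)\ge m\delta$ for the zero potential, and
\[
m\delta\|(1-\chi)u\|\le C/k+5M\nu(k)\|(1-\chi)u\|.
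\]
If $C_0$ is large enough, then $\|\chi u\|\ge3/4$.

Let $\widetilde u$ be the convolution of $\chi u$ with a standard mollifier supported in $[-1/k,1/k]^d$. The convolution commutes with $\Delta$, and its commutator with $(V-z)^2$ has norm at most $6M\omega(1/k)$. Thus
\[
\|\widetilde u-\chi u\|\le C/k,\qquad\|\widetilde u\|_{H^3}\le Ck,\qquad\|T_V(z)\widetilde u\|\le C(\omega(1/k)+1/k).
\]
By \eqref{eq:spline} there is $s\in\mathcal H_k$ with $\|s-\widetilde u\|_{H^2}\le C/k$. Since $k\ge C_0$, we may assume $\|s\|\ge1/2$. Finally $\|V-V_k\|_\infty\le\omega(1/k)$, and the claim follows.
\end{proof}

\subsection{Definition of the algorithm}
For $L,h>0$ let $\mathcal L(L,h):=\{z\in h(\Z+\I\Z):|z|\le L+1\}$.

\begin{de}\label{de:alg}
Let $j\in\N$. A triple $\tau=(M,R,q)\in\N^3$ with $M\ge m$ is \emph{$j$-admissible} for $V$ if
\begin{equation}\label{eq:adm}
|V|\le M,\qquad V(x)^2\le m^2+(64Mj^2)^{-2}\ \text{ for }|x|_\infty>R,\qquad\omega_V(1/q)\le\frac1{100j}.
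\end{equation}
For any triple put
\[
\kappa:=(2RM)^d,\qquad\eta:=(160Mj(\kappa+1))^{-4\kappa-5},\qquad L:=100j(dq^2+M^2),
\]
and define
\[
\Theta_k(j,\tau):=\{z\in\mathcal L(L,\eta/(32L)):\gamma_k(z)\le\eta/2\}\cup\R_L.
\]
\end{de}

\begin{lemma}\label{lem:theta}
Let $\tau$ be $j$-admissible for a potential $V$ satisfying Hypothesis {\rm\ref{hyp}}.
\begin{enumerate}[\rm(i)]
\item If $8L\,\omega_V(1/k)<\eta$, then $\Theta_k(j,\tau)\subset\sigma(T_V)_{1/j}$.
\item For all sufficiently large $k$ we have $\dH(\Theta_k(j,\tau),\sigma(T_V))\le1/j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:approx} (i), the selected lattice points satisfy $\gamma_V(z)<\eta$. Apply Theorem \ref{th:res} to them and Lemma \ref{lem:high} to $\R_L$, both with $\delta=1/j$.

(ii) By \eqref{eq:large}, spectral points with $|\lambda|>L$ lie in $\R_L$. If $\lambda\in\sigma(T_V)$ and $|\lambda|\le L$, a nearest lattice point $z$ has $\gamma_V(z)\le\eta/8$ by \eqref{eq:lip}. The lattice is finite, so by Lemma \ref{lem:approx} (i) all such points are selected for large $k$. Now use (i).
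\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:upper}} {\rm(iii)}]
From $\nu$ and $\omega$ find a triple $\tau_n$ which is $n$-admissible for all $V\in\Omega(\nu,\omega)$, with $M$ independent of $n$. Choose $k$ such that
\[
8L\omega(1/k)<\eta,\qquad C_0(\nu(k)+1/k)\le1/n,\qquad C_0(\omega(1/k)+1/k)\le\eta/4,
\]
and set $\Gamma_n(V):=\Theta_k(n,\tau_n)\cup\sigma(T_0)$.

Translating compactly supported approximate eigenvectors of $T_0$ to infinity shows that $\sigma(T_0)\subset\sigma(T_V)$. So $\Gamma_n(V)\subset\sigma(T_V)_{1/n}$ by Lemma \ref{lem:theta} (i). Conversely, let $\lambda\in\sigma(T_V)$ have distance at least $1/n$ from $\sigma(T_0)$. Then $|\lambda|\le2M$, and $\gamma_k(\lambda)\le\eta/4$ by Lemma \ref{lem:approx} (ii). A nearest lattice point has $\gamma_k\le3\eta/8$ and is selected. This proves the error bound.

For $\Omega_{p,M}$ we may enlarge $M$ to an integer at least $\max\{1,m\}$ and take $R=\lceil M/m\rceil$ for every $n$. Then $\kappa$ does not depend on $n$. Since $\nu$ and $\omega$ are power laws, $q$ and $k$ can be taken to be fixed polynomials in $n$. The number of lattice points and the cost of each test are then polynomial in $n$.
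\end{proof}

Without decay we cannot tell when $k$ is large enough. We get around this with a comparison rule modelled on Lepski's method in statistics \cite{Le}.

\begin{proof}[Proof of Theorem {\rm\ref{th:upper}} {\rm(i)} and {\rm(ii)}]
(i) Enumerate $\Q^d$. Given $k$ and $j$, choose successively the least integers $M\ge m$, $R$ and $q$ in $\N$ for which \eqref{eq:adm} is not violated by the first $k$ points or by pairs of them. Call this triple $\tau_{k,j}$.

Fix $V\in\Omega^m$ and $j$. As $k$ grows, $M$ is non-decreasing and bounded, hence eventually constant. From then on $R$ and $q$ are non-decreasing. They are bounded because $V\in\Omega^m$ is uniformly continuous. So $\tau_{k,j}$ is eventually constant, and by continuity of $V$ its final value is $j$-admissible. By Lemma \ref{lem:theta} (ii), the sets $\Theta_{k,j}:=\Theta_k(j,\tau_{k,j})$ satisfy
\begin{equation}\label{eq:event}
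\dH(\Theta_{k,j},\sigma(T_V))\le1/j\qquad\text{for all }k\ge k_0(V,j).
\end{equation}

Let $J(k)$ be the largest $j\le k$ such that
\[
\dH(\Theta_{k,i},\Theta_{k,i'})\le1/i+1/i'\qquad\text{for all }i,i'\le j.
\]
These are semi-algebraic conditions on finitely many rational numbers, so $J(k)$ is computable. Put $\Gamma_k(V):=\Theta_{k,J(k)}$. For fixed $i$ and large $k$, \eqref{eq:event} gives $J(k)\ge i$, and therefore
\[
\dH(\Gamma_k(V),\sigma(T_V))\le\dH(\Theta_{k,J(k)},\Theta_{k,i})+1/i\le3/i.
\]
This proves (i), and also that $J(k)\to\infty$.

(ii) From $\nu$ and $\omega$ find triples $\tau_j$ that are $j$-admissible for the whole class, and integers $k_j$ with $8L\omega(1/k_j)<\eta$. Now let $\Theta_{k,j}:=\Theta_{\max\{k,k_j\}}(j,\tau_j)$. Then \eqref{eq:event} holds, and $\Theta_{k,j}\subset\sigma(T_V)_{1/j}$ for every $k$. Define $J(k)$ as before. The $n$-th algorithm searches for the first $k\ge n$ with $J(k)\ge n$ and returns $\Theta_{k,J(k)}$. The search ends since $J(k)\to\infty$. The output lies in $\sigma(T_V)_{1/n}$ and converges as in (i).
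\end{proof}

For arbitrary size at infinity we adapt the two-limit pseudospectral method of \cite{BCHNS,CD} to our data and metric.

\begin{prop}\label{prop:two}
The class of all $V$ satisfying Hypothesis {\rm\ref{hyp}} belongs to $\Pi_2^A$.
\end{prop}

\begin{proof}
At stage $k$ choose $M$ as in the proof of Theorem \ref{th:upper} (i), and put $L:=n+2M$. Select $z\in\mathcal L(L,1/(8nL))$ if there is $i\le k$ with $\gamma_i(z)\le1/n$ and $\gamma_{i'}(z)\le2/n$ for all $i<i'\le k$. Let $\Gamma_{n,k}(V)$ consist of the selected points and $\R_L$.

Since $M$ stabilises and $\gamma_i(z)$ converges, $\Gamma_{n,k}(V)$ is eventually equal to a set $\Gamma_n(V)$. This set contains all lattice points with $\gamma_V<1/n$, and it lies in $\{\gamma_V\le2/n\}\cup\R_L$. By \eqref{eq:lip} and \eqref{eq:large}, $\sigma(T_V)\subset\Gamma_n(V)_{1/n}$.

Fix $0<\delta\le1$. The function $\gamma_V$ has a positive lower bound on $\{z:\dist(z,\sigma(T_V))\ge\delta\}$. This holds by compactness for $|z|\le3M$, and by \eqref{eq:large} and Lemma \ref{lem:mean} for $|z|>3M$. Together with Lemma \ref{lem:high} it shows that $\Gamma_n(V)\subset\sigma(T_V)_\delta$ for large $n$.
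\end{proof}

\section{Lower Bounds and the Schiff-Snyder-Weinberg Effect}

We now prove Theorem \ref{th:lower}, so fix $v>m$ and $c>0$. The aim is to make Theorem \ref{th:res} fail: we construct potentials whose spectra avoid a fixed disc, while the resolvent norms at its centre tend to infinity.

We start from a well with a non-real eigenvalue, the effect found in \cite{SSW}. A chain of such wells behaves like a discrete Schr\"odinger operator whose complex potential we can choose. We choose it slowly varying, which creates approximate eigenvectors as in \cite{TC}. We also give it only non-negative frequencies, which keeps the spectrum away. The latter idea goes back to Gasymov \cite{G} and Sarnak \cite{Sa}.

\subsection{A single well}

\begin{lemma}\label{lem:well}
There are real $V_0,W_1,W_2\in C_c^\infty(\R^d)$, a number $\beta>0$ and $\phi\in H^2(\R^d)$ such that the following hold with $\mu:=\I\beta$, $b:=(m^2+\beta^2)^{1/2}$ and $w:=V_0^2-2\mu V_0$.
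\begin{enumerate}[\rm(i)]
\item $\|V_0\|_\infty<v$, $\|\nabla V_0\|_\infty<c$, and $\ker T_{V_0}(\mu)=\C\phi$.
\item $\alpha:=\int w\phi\,\e^{bx_1}dx\cdot\int w\phi\,\e^{-bx_1}dx\ne0$.
\item $\int2(V_0-\mu)\phi^2W_1\,dx=\alpha$ and $\int2(V_0-\mu)\phi^2W_2\,dx=\I\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an odd real $U\in C_c^\infty$ with $m<\|U\|_\infty<v$. After a dilation we may assume that $\|\nabla U\|_\infty<c$ and that $H_0-U^2$ has negative spectrum. So there is $g_0\in(0,1)$ with $\inf\sigma(H_0-g_0^2U^2)=0$. This lies below the essential spectrum $[m^2,\infty)$. It is therefore a simple isolated eigenvalue with a strictly positive normalised eigenfunction $\phi_0$ \cite[Sect.~XIII.12]{RS}.

By analytic perturbation theory, for $(g,\lambda)$ near $(g_0,0)$ the operator $T_{gU}(\lambda)$ has exactly one eigenvalue $E(g,\lambda)$ near $0$. It is simple, and both it and a suitable eigenfunction depend analytically on $(g,\lambda)$. For real $g$ and $\beta$, the operator $T_{gU}(\I\beta)$ commutes with the antilinear map $u(x)\mapsto\overline{u(-x)}$, because $U$ is odd. Hence $E(g,\I\beta)$ is real. Also $\partial_gE(g_0,0)=-2g_0\|U\phi_0\|^2<0$.

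The implicit function theorem gives real numbers $g(\beta)\to g_0$ with $E(g(\beta),\I\beta)=0$. Put $V_0:=g(\beta)U$. For small $\beta>0$, (i) holds with eigenfunctions $\phi$ that tend to $\phi_0$ in $L^2$ as $\beta\to0$. The two integrals in (ii) tend to $g_0^2\int U^2\phi_0\e^{\pm mx_1}dx>0$, so (ii) holds for small $\beta$.

Take non-zero $Z_1,Z_2\ge0$ in $C_c^\infty$, with $Z_1$ supported in $\{U>0\}$ and $Z_2$ supported outside the support of $U$. As $\beta\to0$,
\[
\int(V_0-\mu)\phi^2Z_1\to g_0\int U\phi_0^2Z_1>0,\qquad\frac1{\I\beta}\int(V_0-\mu)\phi^2Z_2\to-\int\phi_0^2Z_2<0.
\]
For small $\beta$ the two numbers $\int(V_0-\mu)\phi^2Z_i$ are thus linearly independent over $\R$. Suitable real linear combinations $W_1,W_2$ of $Z_1,Z_2$ satisfy (iii).
\end{proof}

\subsection{A chain of wells}
Let $B$ be a ball centred at $0$ that contains the supports of $V_0,W_1,W_2$, and let $l>\operatorname{diam}B$. Let $G(x-y)$ be the kernel of $(H_0-\mu^2)^{-1}=(-\Delta+b^2)^{-1}$, and put $t:=G(le_1)>0$. For a complex sequence $s=(s_n)_{n\in\Z}$ with $|s_n|\le1$ define
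\[
V^s(x):=\sum_{n\in\Z}\bigl(V_0+t\re(s_n)W_1+t\im(s_n)W_2\bigr)(x-nle_1).
\]
As $l\to\infty$ we have $t\to0$. So for large $l$ every $V^s$ is real and smooth with $|V^s|\le v$ and $|\nabla V^s|\le c$.

Identify the $L^2$ space of $\bigcup_n(B+nle_1)$ with $\ell^2(\Z)\otimes L^2(B)$. For $\lambda\notin\sigma(T_0)$ let $\mathcal R(\lambda)$ be the compression of $(H_0-\lambda^2)^{-1}$ to this space. It is norm-continuous in $\lambda$ and commutes with $S\otimes I$, where $(Sf)_n=f_{n-1}$. For a pair $X=(X_1,X_2)$ of operators on $\ell^2(\Z)$ with $\|X_i\|\le1$, set
\[
\mathcal V:=I\otimes V_0+tX_1\otimes W_1+tX_2\otimes W_2,\qquad\mathcal F(X,\lambda):=I-\mathcal R(\lambda)(\mathcal V^2-2\lambda\mathcal V).
\]
Put $X^s:=(\diag\re s_n,\diag\im s_n)$. For bounded operators $K_1,K_2$, the operator $I-K_1K_2$ is invertible if and only if $I-K_2K_1$ is. This gives the Birman-Schwinger principle
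\begin{equation}\label{eq:BS}
\lambda\notin\sigma(T_{V^s})\iff\mathcal F(X^s,\lambda)\text{ is invertible}\qquad(\lambda\notin\sigma(T_0)).
\end{equation}
We shall use the Fourier transform $\hat f(\xi)=\sum_nf_n\e^{-\I n\xi}$ on $\ell^2(\Z)$. It turns $S+S^{-1}$ into multiplication by $2\cos\xi$. In this section $\eps:=10^{-3}$.

\begin{lemma}\label{lem:red}
If $l$ is sufficiently large, there are $C>0$ and operators $\mathcal N(X)$ on $\ell^2(\Z)$ with $\|\mathcal N(X)\|\le\eps/4$ such that the following holds for all $X$ as above. The operator $\mathcal F(X,\mu)$ is invertible if and only if
\[
\mathcal E(X):=S+S^{-1}+X_1+\I X_2+\mathcal N(X)
\]
is invertible, and then $\|\mathcal F(X,\mu)^{-1}\|\le C(1+\|\mathcal E(X)^{-1}\|)$. For a constant sequence $s\equiv\zeta$, the operator $\mathcal N(X^s)$ is a Fourier multiplier whose symbol $r(\xi,\zeta)$ is jointly continuous.
\end{lemma}

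\begin{proof}
We have $\mathcal R(\mu)=\sum_{j\in\Z}S^j\otimes G_j$, where $G_j$ has kernel $G(x-y+jle_1)$ on $B\times B$. Recall that $G(x)=C_{d,b}|x|^{-(d-1)/2}\e^{-b|x|}(1+o(1))$ as $|x|\to\infty$, with $C_{d,b}>0$. Hence, as $l\to\infty$,
\[
t^{-1}G_{\pm1}\to Q_\pm\ \text{ in norm},\qquad\sum_{|j|\ge2}\|G_j\|=o(t),
\]
where $Q_\pm$ has kernel $\e^{\mp b(x_1-y_1)}$. Put $F_0:=I-G_0w$. Then, in norm and uniformly in $X$,
\begin{align*}
\mathcal F(X,\mu)&=I\otimes F_0-t\mathcal B(X)+o(t),\\
\mathcal B(X)&:=S\otimes Q_+w+S^{-1}\otimes Q_-w+\sum_{i=1}^2X_i\otimes2G_0(V_0-\mu)W_i.
\end{align*}

The operator $G_0w$ is compact, and $\phi=G*(w\phi)$. By Lemma \ref{lem:well} (i), $F_0$ is Fredholm of index zero and its kernel is spanned by $\phi|_B$. The functional $\psi(f):=\int_Bw\phi f$ is non-zero, and $\psi(G_0f)=\int_B\phi f$ by symmetry of $G$. So $\psi F_0=0$, and $F_0$ maps $(\phi|_B)^\perp$ bijectively onto $\ker\psi$. By Lemma \ref{lem:well} (ii) and (iii),
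\[
(I\otimes\psi)\,\mathcal B(X)(f\otimes\phi|_B)=\alpha(S+S^{-1}+X_1+\I X_2)f,\qquad f\in\ell^2(\Z).
\]

Decompose the domain of $F_0$ as $\C\phi|_B\oplus(\phi|_B)^\perp$, and its target as $\C f_0\oplus\ker\psi$ with $\psi(f_0)=1$. Then
\[
\mathcal F(X,\mu)=\begin{pmatrix}-t\alpha(S+S^{-1}+X_1+\I X_2)+o(t)&O(t)\\O(t)&I\otimes F_1+O(t)\end{pmatrix}
\]
with a fixed invertible operator $F_1$. For large $l$ the lower right block is invertible by a Neumann series. Define $\mathcal E(X)$ by writing the Schur complement of that block as $-t\alpha\mathcal E(X)$. Then $\mathcal N(X)=o(1)$, and the first two assertions follow.

If $s\equiv\zeta$, the Fourier transform replaces $S$ by $\e^{-\I\xi}$ in every block. All the series involved converge uniformly, so the resulting symbol is continuous in $(\xi,\zeta)$.
\end{proof}

From now on $l$ is fixed and large. Let $P$ be the potential $V^s$ for the constant sequence $s\equiv\I\eps$. It is periodic under translation by $le_1$.

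\begin{prop}\label{prop:unst}
There is a closed disc $\mathcal D\subset\C\setminus\R$ with centre $\mu$ and positive radius such that $\mathcal D\cap\sigma(T_P)=\emptyset$ and the following holds. For each $k\in\N$ there are a sequence $s$, equal to $\I\eps$ except at finitely many places, and a unit vector $u_k\in C_c^\infty(\R^d)$ with
\[
\mathcal D\cap\sigma(T_{V^s})=\emptyset,\qquad\|T_{V^s}(\mu)u_k\|<1/k.
\]
\end{prop}

\begin{proof}
Define
\[
f(y):=\I\eps\Bigl(1-2\int_1^2\e^{\I ay}\,da\Bigr),\qquad y\in\R.
\]
Then $|f|\le3\eps$, $f(0)=-\I\eps$, $f(2\pi)=\I\eps$, and $f(y)\to\I\eps$ as $|y|\to\infty$. For $0<h\le1/32$ let $s^h:=(f(hn))_{n\in\Z}$.

\underline{Step 1: A disc free of spectrum.}
Let $Y_\theta:=\diag(\e^{\I n\theta})$, which acts on Fourier transforms as translation by $\theta$. Let $\mathcal G$ be the bounded invertible Fourier multiplier $\exp(h^{-1}\sin2\xi)$. Then
\[
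\mathcal GY_\theta\mathcal G^{-1}=g_\theta Y_\theta,\qquad g_\theta(\xi):=\exp\bigl(h^{-1}(\sin2\xi-\sin2(\xi-\theta))\bigr).
\]
For $|\theta|\le2h$ we have $g_\theta\le\e^4$. Now $\diag s^h=\I\eps(I-2\int_1^2Y_{ha}\,da)$ as a strong integral, and its adjoint has the same form with $-\I\eps$ and $Y_{-ha}$. So the operators $\widetilde X_i:=\mathcal GX_i^{s^h}\mathcal G^{-1}$ have norm at most $\eps(1+2\e^4)<1$. Moreover,
\begin{equation}\label{eq:conj}
S+S^{-1}+\widetilde X_1+\I\widetilde X_2=2\cos\xi+\I\eps-2\I\eps\int_1^2g_{ha}Y_{ha}\,da.
\end{equation}

We claim that $2\eps g_{ha}(\xi)\le\frac12|2\cos\xi+\I\eps|$ for all $\xi$ and all $a\in[1,2]$. If $|\cos\xi|\ge1/4$, this follows from $2\eps\e^4<1/4$. If $|\cos\xi|\le1/4$, then $\cos2\xi\le-7/8$, and Taylor's formula gives
\[
g_{ha}(\xi)\le\exp(2a\cos2\xi+8h)\le\e^{-3/2}<1/4.
\]
This proves the claim. By a Neumann series, the operator \eqref{eq:conj} has an inverse of norm at most $2/\eps$. Hence $\|\mathcal E(\widetilde X)^{-1}\|\le4/\eps$. The same bound holds for the pair $X^s$ with $s\equiv\I\eps$.

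By Lemma \ref{lem:red}, $\mathcal F(\widetilde X,\mu)^{-1}$ is bounded independently of $h$. Also $\mathcal F(X,\lambda)$ is norm-continuous at $\lambda=\mu$, uniformly in $X$. So $\mathcal F(\widetilde X,\lambda)$ is invertible for all $\lambda$ in a closed disc $\mathcal D\subset\C\setminus\R$ about $\mu$ that does not depend on $h$. Since $\mathcal G$ is a continuous function of $S$, the operator $\mathcal G\otimes I$ commutes with $\mathcal R(\lambda)$. Thus $\mathcal F(\widetilde X,\lambda)$ is similar to $\mathcal F(X^{s^h},\lambda)$. By \eqref{eq:BS}, $\mathcal D$ misses $\sigma(T_{V^{s^h}})$ for every $h$, and it misses $\sigma(T_P)$ for the same reason.

\underline{Step 2: Approximate eigenvectors.}
On $[0,\pi]\times[0,2\pi]$ consider the continuous function
\[
(\xi,y)\mapsto2\cos\xi+f(y)+r(\xi,f(y)),
\]
and recall that $|r|\le\eps/4$. Its real part is positive for $\xi=0$ and negative for $\xi=\pi$. Its imaginary part is negative for $y=0$ and positive for $y=2\pi$. By the Poincar\'e-Miranda theorem it has a zero $(\xi_*,y_*)$.

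Let $V_*$ be the potential of the constant sequence $f(y_*)$. By Lemma \ref{lem:red} and \eqref{eq:BS}, $\mu\in\sigma(T_{V_*})$. So there is a unit vector $u\in C_c^\infty$ with $\|T_{V_*}(\mu)u\|<1/k$. With $n_h:=\lfloor y_*/h\rfloor$, the translates $V^{s^h}(\cdot+n_hle_1)$ converge locally uniformly to $V_*$ as $h\to0$. We may therefore fix $h$ so that $u_k:=u(\cdot-n_hle_1)$ satisfies $\|T_{V^{s^h}}(\mu)u_k\|<1/k$.

\underline{Step 3: Truncation.}
Replace $s^h_n$ by $\I\eps$ for $|n|>N$. As $N\to\infty$, the resulting potentials converge uniformly to $V^{s^h}$. By Step 1, $\gamma_{V^{s^h}}$ has a positive minimum on $\mathcal D$. So by \eqref{eq:lip} the conclusions of Steps 1 and 2 persist for large $N$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{lemma}\label{lem:glue}
Let $Z,Z'\in C_c^\infty(\R^d)$ be real, and suppose that $\mathcal D$ misses the spectra of $T_{P+Z}$ and $T_{P+Z'}$. Then for all large $n\in\N$ it misses the spectrum of $T_{P+Z+Z'(\cdot-nle_1)}$.
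\end{lemma}

\begin{proof}
For $\lambda\in\mathcal D$ we have $T_{P+Z}(\lambda)=(I-K)T_P(\lambda)$ with $K:=Z(Z+2P-2\lambda)T_P(\lambda)^{-1}$. This operator is compact and norm-continuous in $\lambda$, and $(I-K)^{-1}$ is bounded uniformly on $\mathcal D$. Define $K'$ in the same way from $Z'$.

Let $\mathcal T_n$ be translation by $nle_1$, which commutes with $T_P(\lambda)$, and put $K_n':=\mathcal T_nK'\mathcal T_n^{-1}$. Once the two supports are disjoint, the pencil in question equals $(I-K-K'_n)T_P(\lambda)$, and
\[
I-K-K_n'=(I-K)(I-K_n')-KK_n'.
\]
The operators $\mathcal T_n$ tend to $0$ weakly, while $K$ and $K'$ range over norm-compact sets of compact operators. Hence $\|KK_n'\|=\|K\mathcal T_nK'\|\to0$ uniformly on $\mathcal D$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:lower}}]
We use the diagonal argument customary for SCI lower bounds \cite{BCHNS}. Suppose that the algorithms $\Gamma_n$ converge on the class in question, and let $\varrho$ be the radius of $\mathcal D$. Write the potentials from Proposition \ref{prop:unst} as $P+Z_k$ with $Z_k\in C_c^\infty$.

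Starting from $V^{(0)}:=P$ and $N_0:=0$, we construct potentials $V^{(k)}:=V^{(k-1)}+Z_k(\cdot-n_kle_1)$ and integers $N_k>N_{k-1}$. At step $k$, let $Q_k$ be a compact set containing the supports of $Z_k$ and $u_k$ and all wells in which $Z_k$ is non-zero. Choose $n_k$ so large that
\begin{enumerate}[(a)]
\item $Q_k+n_kle_1$ is disjoint from $Q_i+n_ile_1$ for all $i<k$;
\item $Q_k+n_kle_1$ contains none of the points read by $\Gamma_{N_i}$ on input $V^{(i)}$, $1\le i<k$;
\item $\mathcal D\cap\sigma(T_{V^{(k)}})=\emptyset$, which is possible by Lemma \ref{lem:glue}.
\end{enumerate}
By (a), $V^{(k)}$ has the form $V^s$ and so belongs to the class. By (c) and the assumed convergence we can choose $N_k$ with $\dist(\mu,\Gamma_{N_k}(V^{(k)}))\ge\varrho/2$.

The pointwise limit $V$ of the $V^{(k)}$ again has the form $V^s$. By (a), the translate of $u_k$ shows that $\gamma_V(\mu)<1/k$ for every $k$. Thus $\mu\in\sigma(T_V)$. By (b), $\Gamma_{N_k}(V)=\Gamma_{N_k}(V^{(k)})$ stays at distance at least $\varrho/2$ from $\mu$ for all $k$. Hence $\Gamma_n(V)$ does not converge to $\sigma(T_V)$, a contradiction.
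\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item Only convergence near $\mu$ was used. So Theorem \ref{th:lower} also holds for the Attouch-Wets metric.
\item The construction also applies to Schr\"odinger operators $-\Delta-V-\lambda$ with complex $V$. Take a well $V_0\ge0$ with ground state energy $\mu=-b^2<0$ and ground state $\phi>0$, so that $\alpha>0$ with $w:=V_0$. Choose $W_1$ with $\int\phi^2W_1=\alpha$ and put $W_2:=\I W_1$. Let $\mathcal R(\lambda)$ be the compression of $(-\Delta-\lambda)^{-1}$, set $\mathcal F:=I-\mathcal R(\lambda)\mathcal V$, and take $\mathcal D$ disjoint from $[0,\infty)$. With $K=ZT_P(\lambda)^{-1}$ in Lemma \ref{lem:glue}, the proofs are otherwise the same. Thus one limit does not suffice for smooth bounded complex potentials with bounded derivatives. The question whether it does is recorded in \cite[Sect.~1]{R}.
\end{enumerate}
\end{remark}

\end{document}
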